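# Sharp thresholds and critical windows for recovery in the Gaussian mixture model with many components

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the clustering of $n$ observations from $K$ isotropic Gaussian components in $\mathbf R^p$, when the centers are at least $2\Delta$ apart and the clusters have comparable sizes, all at least $m$. We show that the phase transition for exact recovery occurs at
$$\bar\Delta^2=\sigma^2\Big(1+\sqrt{1+\frac{p}{m\log(nK)}}\Big)\log(nK).$$
Sufficiency holds for every $K=o(n)$ and every $p$. Necessity holds as soon as $\log K=o(p\vee\log n)$. The sharp threshold was known for $K=2$ (Ndaoud) and for $K\lesssim\log n/\log\log n$ clusters of equal size (Chen and Yang). We also obtain the sharp exponent of the minimax Hamming risk. Finally, we compute the limit of the optimal probability of exact recovery inside the critical window. This is new even for the symmetric two-component model, where the limit is attained in polynomial time in every dimension.

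## 1. Introduction

Ndaoud [17] identified the separation at which two Gaussian clusters can be recovered without error, whatever the dimension. His theorem leaves open what happens with many clusters, and what happens at the threshold itself. This paper addresses both questions.

### 1.1. The Gaussian mixture model

We observe
$$Y_i=\mu_{z_i}+\sigma\xi_i,\qquad i=1,\dots,n,$$
where the $\xi_i$ are independent standard Gaussian vectors in $\mathbf R^p$. The centers $\mu_1,\dots,\mu_K$, with $K\ge2$, and the labeling $z\in[K]^n$ are unknown. Let $n_k$ be the size of cluster $k$. A labeling is *admissible* if $m\le n_k\le M$ for all $k$. Throughout, $M\le\alpha m$ for a fixed $\alpha$. The parameter set is
$$\Omega_\Delta=\{(\mu,z):\ \min_{k\ne l}\|\mu_k-\mu_l\|\ge2\Delta,\ z\text{ admissible}\}.$$
The loss is $\ell(\tilde z,z)=\min_\pi\#\{i:\pi(\tilde z_i)\ne z_i\}$, where $\pi$ ranges over permutations of $[K]$. We study the minimax risk and the optimal probability of exact recovery,
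$$\Psi_\Delta=\inf_{\tilde z}\sup_{\Omega_\Delta}\frac1n\mathbf E\,\ell(\tilde z,z),\qquad \mathcal S_\Delta=\sup_{\tilde z}\inf_{\Omega_\Delta}\mathbf P(\ell(\tilde z,z)=0).$$
Both are governed by the signal-to-noise ratio
$$r=\frac{\Delta^2/\sigma^2}{\sqrt V},\qquad V=\frac{\Delta^2}{\sigma^2}+\frac p{2m}.$$
For $m=n/2$, this is the ratio introduced in [17].

**Notation.** $\Phi$ is the standard Gaussian distribution function and $\Phi^{\sf c}=1-\Phi$. The constants $c,C$ and those in $O(\cdot)$ depend at most on $\alpha$. Limits are taken as $n\to\infty$, and all parameters except $\alpha$ may depend on $n$. Proofs are given in the Appendix.

### 1.2. Related literature

**Two components.** In the model $Y_i=\eta_i\theta+\sigma\xi_i$ with $\eta_i=\pm1$, Ndaoud [17] proves that the minimax risk is $\exp(-(1+o(1))r^2/2)$. He deduces that the threshold for exact recovery is $r^2=(2+o(1))\log n$. His procedure is a variant of Lloyd's iterations. A spectral method attains the same threshold [2], and [12] treats Markovian labels. All these thresholds are of first order. For a different model, the Gaussian weighted block model with two communities, the critical window is studied in [6].

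**Many components.** Sharp exponents are obtained in [15, 16] in regimes where $r\sim\Delta/\sigma$. For general $p$, Giraud and Verzelen [10] give the exponent up to a constant. Chen and Yang [5] prove that $r^2=(2+o(1))\log n$ remains the threshold for $K\le c\log n/\log\log n$ clusters of equal size, and that a semidefinite program attains it.

For arbitrary $K$, the closest work is that of Even, Giraud and Verzelen [7]. They show that exact $K$-means is optimal up to unspecified constants, both in the threshold and in the exponent. See [4] for a recent account. The quantity $\log(nK)$ appears in sufficient conditions of [14], for models in which the mean is a known function of the labels.

This raises three questions.

- What is the sharp threshold when $K$ is larger than $\log n$, or when the sizes are unequal?
- What is the sharp exponent of the risk in that case?
- What is the probability of exact recovery at the threshold?

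### 1.3. Main contribution

Under the assumptions stated below, we prove the following.

- The threshold is $r^2=(2+o(1))\log(nK)$, for all $K=o(n)$ (Theorem 3). In particular, the formula of [5] does not extend to $K=n^a$.
- The minimax risk is $K\exp(-(1+o(1))r^2/2)$ whenever $r\to\infty$ and $r^2\ge(4+\epsilon)\log K$ (Corollary 1).
- For nearly equal sizes and $K\le n^{1-\epsilon}$, we have $\mathcal S_\Delta=\exp(-n(K-1)\Phi^{\sf c}(r))+o(1)$ (Theorem 4).
- In the model of [17], the optimal probability of exact recovery is $\exp(-n\Phi^{\sf c}(r))+o(1)$, with no condition on $p$ or $\Delta$. It is attained in polynomial time (Theorem 5).

The main tool is Proposition 2. It bounds the probability that $K$-means prefers a given wrong partition, with the constant that is sharp for a single error, however far that partition is from the truth.

## 2. Fundamental limits in the Gaussian mixture model

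The lower bounds require some freedom in the cluster sizes, and enough clusters of size close to $m$.

**Assumption A.** We have $m\to\infty$. There are an integer $m'$ with $m<m'<M-1$ and $m'/m\to1$, and an admissible labeling with at least $2\vee(K/\alpha)$ clusters of size $m'$ or $m'+1$.

When $K=o(n)$, this covers the two usual classes. The first consists of nearly equal sizes, as in [5]:
$$m=\lceil(1-\omega_n)n/K\rceil,\qquad M=\lfloor(1+\omega_n)n/K\rfloor,\tag{1}$$
with $3K/n\le\omega_n\to0$. The second consists of sizes in $[n/(bK),\,bn/K]$, with $b>1$ fixed and $K\ge4$. There one takes $\lfloor K/2\rfloor$ clusters of size $m+1$.

Given the true labeling, let $\bar Y_k$ be the empirical mean of cluster $k$, and set
$$R_i=Y_i-\bar Y_{z_i},\qquad d_{kl}=\bar Y_l-\bar Y_k,\qquad u_{kl}=d_{kl}/\|d_{kl}\|.$$
Let $\xi'_k\sim\mathcal N(0,\mathbf I_p/n_k)$ be independent auxiliary vectors, and put $g_i=R_i/\sigma+\xi'_{z_i}$. The residuals of a Gaussian sample are independent of its mean. Hence *the $g_i$ are i.i.d. standard Gaussian vectors, independent of $(\bar Y_k)_k$.*

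We call the labels $1,\dots,K_0$ *active*, and write $z^{i\to l}$ for $z$ with its $i$th label changed to $l$. As in [17], we use fixed centers when $p$ is small and a Gaussian prior when $p$ is large.

**Proposition 1.** *Let $r\ge1$ and $2\le K_0\le K\wedge e^{r^2}$. Suppose that $\mathbf R^p$ contains $K_0$ points with mutual distances in $[1,1+\zeta]$. Let $\omega\ge0$, and suppose that $\nu:=m^{-1/4}+\omega+\zeta\le c$. Then there is a prior on $\mu$ such that $\min_{k\neq l}\|\mu_k-\mu_l\|\ge2\Delta$ with probability at least $1-Ce^{-2r^2}$, and such that the marginal densities $f_z$ of the data have the following property.*

*Let the active clusters of $z$ have sizes in $[m,(1+\omega)m]$, and let $k=z_i$ be active. With probability at least $1-Ce^{-2r^2}$ under $f_z$, for all active $l,l'$ different from $k$:*

*(a) $u_{kl}^\top u_{kl'}\le\frac12+C\nu$ if $l\ne l'$;*

*(b) if $g_i^\top u_{kl}>(1+C\nu)r$, then $f_{z^{i\to l}}(Y)>f_z(Y)$.*

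**Theorem 1.** *Suppose that Assumption A holds, $r\to\infty$, $r^2\ge\log K$ and $\log K=o(p\vee r^2)$. Then*
$$\Psi_\Delta\ge\big(K\wedge e^{r^2/4}\big)\exp\big(-(1+o(1))r^2/2\big).$$

## 3. A sharp optimal estimator

For a partition $G=\{G_1,\dots,G_K\}$ of $[n]$ into nonempty blocks, let
$$\mathrm{Crit}(G)=\sum_{l}\sum_{i\in G_l}\Big\|Y_i-\frac1{|G_l|}\sum_{j\in G_l}Y_j\Big\|^2 .$$
The $K$-means estimator $\hat G$ minimizes $\mathrm{Crit}$ over all such partitions, and $\hat z$ is any corresponding labeling. It uses none of $\Delta,\sigma,m,M$. We measure the distance from $G$ to the true partition $G^*$ by the Gini impurity
$$T(G)=\sum_l\frac{\#\{(i,j)\in G_l^2:z_i\ne z_j\}}{|G_l|}.$$
A single misplaced point gives $T\approx2$.

**Proposition 2.** *For every $(\mu,z)\in\Omega_\Delta$ there is an event $\mathcal E$ with $\mathbf P(\mathcal E^{\sf c})\le4K^2e^{-2r^2}$ such that, for every $G$,*
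$$\mathbf P\big(\mathcal E,\ \mathrm{Crit}(G)\le\mathrm{Crit}(G^*)\big)\le\exp\Big(-\Big(1-\frac6{\sqrt m}\Big)\frac{r^2}4\,T(G)\Big).$$

The proof uses the projection form of the criterion [18]. As in first moment arguments for planted problems [3], we restrict to an event on which the true partition behaves typically. On this event we may add a quadratic form to the Chernoff exponent. We choose it so as to absorb all higher order terms of the determinant, whatever the geometry of the centers.

**Proposition 3.** *Let $z$ be admissible, $0<\delta\le1/4$, and let $\beta>0$ satisfy $ne^{-\beta}\le\delta m$. Put $h_0=2(1-2\delta)$ and $\gamma=\alpha+2+6\log K/(\delta m)$. For all $y\ge0$,*
$$\#\{G:T(G)\le y\}\le\exp\big((\beta+\gamma)y+nKe^{-h_0\beta}\big).$$
*Moreover, the loss of any $G$ is at most $(1+\alpha)T(G)$. If $\delta m>4$, then $T(G)\notin(0,h_0)$.*

Together these give a non-asymptotic bound, valid for all $p$ and $K$.

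**Theorem 2.** *Let $r\ge2$ and $\varepsilon=m^{-1/4}+r^{-2}\log r$. There is $C=C(\alpha)$ such that, if $(1-C\varepsilon)r^2\ge4\log K$, then*
$$\sup_{\Omega_\Delta}\frac1n\mathbf E\,\ell(\hat z,z)\le K\exp\big(-(1-C\varepsilon)r^2/2\big).$$

Theorems 1 and 2 immediately give the minimax rate.

**Corollary 1.** *Suppose that Assumption A holds, $r\to\infty$, $\log K=o(p\vee r^2)$, and $r^2\ge(4+\epsilon)\log K$ for a fixed $\epsilon>0$. Then $\Psi_\Delta=K\exp(-(1+o(1))r^2/2)$.*

## 4. Asymptotic analysis. Phase transitions

The equation $r^2=2\log(nK)$ is equivalent to $\Delta=\bar\Delta$, where
$$\bar\Delta^2=\sigma^2\Big(1+\sqrt{1+\frac{p}{m\log(nK)}}\Big)\log(nK).$$

**Theorem 3.** *Fix $\epsilon\in(0,1)$.*

*(i) If $m\to\infty$ and $\Delta\ge(1+\epsilon)\bar\Delta$, then $\sup_{\Omega_\Delta}\mathbf E\,\ell(\hat z,z)\to0$. In particular $\mathcal S_\Delta\to1$.*

*(ii) If Assumption A holds, $\log K=o(p\vee\log n)$ and $\Delta\le(1-\epsilon)\bar\Delta$, then $\mathcal S_\Delta\to0$.*

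For $K=2$ and $m\sim n/2$ we recover the threshold of [17]. For $m\sim n/K$, the formula of [5] is seen to hold for all $K=n^{o(1)}$ and all $p$. For $K=n^a$, it underestimates $\bar\Delta^2$ by a factor between $\sqrt{1+a}$ and $1+a$. The critical dimension is $p^*\asymp m\log n$.

We now describe the transition itself.

**Theorem 4.** *Consider the class (1), with $K\le n^{1-\epsilon}$ for a fixed $\epsilon>0$ and $3\sqrt{K\log n/n}\le\omega_n=o(1/\log n)$. Suppose that $p\ge K-1$, or that $\log K\log^2n=o(p)$. Then, for every sequence $\Delta>0$,*
$$\mathcal S_\Delta=\exp\big(-n(K-1)\Phi^{\sf c}(r)\big)+o(1),$$
*and $\hat z$ attains this value.*

Writing $N=n(K-1)$, we obtain for every fixed $x\in\mathbf R$
$$r^2=2\log N-\log\log N-\log(4\pi)+2x\quad\Longrightarrow\quad\mathcal S_\Delta\to\exp(-e^{-x}).\tag{2}$$

The class studied in [17] is slightly different. There $Y_i=\eta_i\theta+\sigma\xi_i$, with $\|\theta\|\ge\Delta$ and an arbitrary $\eta\in\{-1,1\}^n$. Let $r_n$ be the value of $r$ at $m=n/2$. Let $\mathbf H$ be the Gram matrix $(Y_i^\top Y_j)$ with its diagonal set to zero. The algorithm of [17] starts from the signs $\eta^0$ of the top eigenvector of $\mathbf H$ and iterates $\eta^{k+1}=\mathrm{sign}(\mathbf H\eta^k)$.

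**Theorem 5.** *In this model, for all sequences $p\ge1$ and $\Delta>0$,*
$$\sup_{\tilde\eta}\inf_{\|\theta\|\ge\Delta,\ \eta}\mathbf P(\tilde\eta=\pm\eta)=\exp\big(-n\Phi^{\sf c}(r_n)\big)+o(1).$$
*This value is attained by $\eta^{k+1}$ with $k=\lfloor3\log n\rfloor$.*

Thus (2) holds with $N=n$. The factors $1\pm\epsilon$ of [17] are replaced by a window of relative width $1/\log n$. This window lies below the threshold of [17], at which exact recovery therefore succeeds with probability tending to one.

## 5. Discussion and open problems

Theorems 1–4 are information-theoretic, since exact $K$-means is NP-hard in the worst case. For large $K$ and $p$, the low-degree bounds of [7] suggest that no polynomial-time method reaches $\bar\Delta$.

We do not determine the sharp threshold in three cases. The first is $p=O(\log K)$ with $K$ polynomial in $n$, where the number of near neighbors of a center is limited by sphere packing. The second is that of exactly equal, known sizes, where a single point cannot change cluster. Theorem 3(i) applies in both cases but may not be sharp. The third case is that of bounded $m$.

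## Appendix A. Main proofs

By scaling we take $\sigma=1$. Then $\Delta^2=r\sqrt V$ and $r^2\le\Delta^2\le V$.

### A.1. Proof of Proposition 1

We construct a prior under which, with the required probability, for all active $j\ne l$,
$$\|d_{jl}\|=2\sqrt V(1+O(\nu)),\tag{3}$$
and, for some $\lambda>0$ and all active $l\neq k$,
$$\log\frac{f_{z^{i\to l}}(Y)}{f_z(Y)}=\lambda\big(R_i^\top d_{kl}-2\Delta^2+O(\nu\Delta^2)\big).\tag{4}$$
We use $O(K_0^2)$ deviation bounds, each failing with probability $O(e^{-4r^2})$. Their total failure probability is $O(e^{-2r^2})$.

Claim (a) follows from (3) and the law of cosines. Claim (b) follows from (3) and (4), because $(g_i-R_i)^\top u_{kl}\sim\mathcal N(0,1/n_k)$ is $O(r/\sqrt m)$.

The inactive centers are deterministic. We place them so far from the origin and from each other that they violate the separation with probability at most $e^{-2r^2}$. They do not enter (4).

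**Case $p\le\sqrt m\,r^2$.** Take deterministic active centers with mutual distances in $[2\Delta,2\Delta(1+\zeta)]$. Since $V/\Delta^2\le1+m^{-1/2}$, both $\Delta$ and $\sqrt V$ equal $r(1+O(\nu))$. The average noise $\bar\xi_l$ in cluster $l$ has norm $O((\sqrt p+r)/\sqrt m)=O(\nu r)$, which gives (3).

The log-likelihood ratio is $\xi_i^\top(\mu_l-\mu_k)-\|\mu_l-\mu_k\|^2/2$, and
$$\xi_i^\top(\mu_l-\mu_k)=R_i^\top d_{kl}-R_i^\top(\bar\xi_l-\bar\xi_k)+\bar\xi_k^\top(\mu_l-\mu_k).$$
The last two terms are $O(\nu r^2)$; for the first of them we use that $R_i$ is independent of the averages. This proves (4) with $\lambda=1$.

**Case $p>\sqrt m\,r^2$.** Take the active centers i.i.d. $\mathcal N(0,\kappa^2\mathbf I_p)$, with $p\kappa^2=2\Delta^2(1+5m^{-1/4})$. Lemma 1(i) with $x=4r^2$ gives
$$\|\mu_j-\mu_l\|^2\ge2p\kappa^2(1-4m^{-1/4}-8m^{-1/2})\ge4\Delta^2 .$$

From $V=r\sqrt V+p/(2m)$ we get $\sqrt{V/p}\le r/\sqrt p+m^{-1/2}\le2m^{-1/4}$. Also $r\sqrt p\le\sqrt{2m}\,\Delta^2$. The coordinates of $\bar Y_l$ have variance $\kappa^2+1/n_l=O(V/p)$. Lemma 1(ii) therefore yields
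$$\bar Y_j^\top\bar Y_l=\mathbf 1(j=l)\Big(p\kappa^2+\frac p{n_l}\Big)+O(\nu\Delta^2),$$
$$R_i^\top\bar Y_l=O(\Delta^2),\qquad\|R_i\|^2=p-\frac p{n_k}+O(\sqrt m\,\Delta^2).$$
The first estimate gives (3). Together they give $\|Y_i\|^2=p+O(\nu m\Delta^2)$.

Let $\psi_b=\kappa^2/(1+b\kappa^2)$. Up to a term unaffected by the move,
$$2\log f_z=\sum_{l\le K_0}\big[\psi_{n_l}n_l^2\|\bar Y_l\|^2-p\log(1+n_l\kappa^2)\big].$$
Write $a=n_k$ and $b=n_l$, and note that $\psi_b-\psi_{b+1}=\psi_b\psi_{b+1}$. Moving $i$ from $k$ to $l$ changes the terms of index $l$ and $k$ by, respectively,
$$\psi_{b+1}\big[2bY_i^\top\bar Y_l+\|Y_i\|^2-\psi_bb^2\|\bar Y_l\|^2\big]-p\log(1+\psi_b),$$
$$\psi_{a-1}\big[-2aY_i^\top\bar Y_k+\|Y_i\|^2+\psi_aa^2\|\bar Y_k\|^2\big]+p\log(1+\psi_{a-1}).$$

All four values of $\psi$ equal $\psi_m(1+O(\nu))$, and $p\psi_m=O(\Delta^2)$. So the logarithms multiplied by $p$ equal $p\psi_{b+1}$ and $p\psi_{a-1}$, up to $O(\psi_m\Delta^2)$. Moreover, up to $O(\nu m\Delta^2)$,

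- $\psi_bb^2\|\bar Y_l\|^2$ equals $bp\kappa^2$, and $\psi_aa^2\|\bar Y_k\|^2$ equals $ap\kappa^2$;
- $bY_i^\top\bar Y_l$ equals $bR_i^\top\bar Y_l$;
- $aY_i^\top\bar Y_k$ equals $aR_i^\top\bar Y_k+ap\kappa^2+p$.

The two changes are thus
$$b\psi_{b+1}\big[2R_i^\top\bar Y_l-2\Delta^2+O(\nu\Delta^2)\big],\qquad a\psi_{a-1}\big[-2R_i^\top\bar Y_k-2\Delta^2+O(\nu\Delta^2)\big].$$
Both prefactors are $m\psi_m(1+O(\nu))$, and both brackets are $O(\Delta^2)$. Adding them gives (4) with $\lambda=m\psi_m$. ∎

### A.2. Proof of Theorem 1

**A consequence of Proposition 1.** Let $\mathcal Z$ be a set of admissible labelings that define distinct partitions, share their inactive clusters, and have active sizes at most $(1+\omega)m$. Draw $z$ uniformly from $\mathcal Z$, and draw $\mu$ independently from the prior of Proposition 1. For a loss with values in $[0,1]$, the minimax risk is at least the Bayes risk minus $Ce^{-2r^2}$.

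Call $i$ *$J$-mobile* if $z^{i\to l}\in\mathcal Z$ for at least $J$ labels $l\ne z_i$. Call $i$ *misleading* if some $z^{i\to l}\in\mathcal Z$ has strictly larger marginal likelihood than $z$. Let $q=q(J,(1+C\nu)r,\frac12+C\nu)$ be as in Lemma 2.

Condition on $z$ and on the $\bar Y_k$. The $g_i$ are then independent standard Gaussian vectors, so Proposition 1 and Lemma 2 give
$$\mathbf P(i\text{ is misleading}\mid z)\ge q-Ce^{-2r^2}\tag{5}$$
for every $J$-mobile $i$. If $N_0$ points are $J$-mobile, they also give
$$\mathbf P(\text{no point is misleading}\mid z)\le e^{-N_0q}+Cne^{-2r^2}.\tag{6}$$

**Choice of $\mathcal Z$.** Start from the labeling in Assumption A. If $p\ge r^2$, let all clusters of size $m'$ or $m'+1$ be active. Otherwise let two of them be active. In both cases $K_0=Ke^{-o(r^2)}$, and Lemma 3 allows $\zeta\to0$.

We remove the permutation ambiguity by freezing labels, as in [9]. Freeze all inactive points, and $\lceil m'/2\rceil+1$ points of each active cluster. Let $\mathcal Z$ consist of all assignments of active labels to the other points for which the active sizes lie in $[m'-1,m'+2]$. Then $\nu\to0$. At least half of every cluster is frozen, so $\ell$ coincides with the Hamming distance on $\mathcal Z$.

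For $z\in\mathcal Z$, the average active size lies in $[m',m'+1]$. Hence at least $K_0/3$ active clusters have size at least $m'$, and at least $K_0/3$ have size at most $m'+1$. A cluster of the first kind has at least $m/3$ free points. Each of them can move to any other cluster of the second kind. When $K_0<6$, we use only the moves from a largest active cluster to a smallest other one. In all cases, at least $N_0=K_0m/18$ points are $J$-mobile, with $J=\lceil K_0/6\rceil$. By Lemma 2(ii) and $n\le\alpha Km$,
$$N_0\ge ne^{-o(r^2)},\qquad q\ge(K\wedge e^{r^2/4})\,e^{-(1+o(1))r^2/2}.\tag{7}$$

**Conclusion.** Replacing an estimator by its nearest element of $\mathcal Z$ at most doubles its loss. Even when all other labels are revealed, the Bayes rule for $z_i$ errs whenever $i$ is misleading. By (5),
$$\Psi_\Delta\ge\frac{N_0}{2n}\big(q-Ce^{-2r^2}\big)-Ce^{-2r^2}.$$
The result follows from (7). ∎

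### A.3. Proof of Proposition 2

Write the $p\times n$ data matrix as $Y=X+W$, with $X=\mathbf EY$. Let $\Pi$ and $\Pi_*$ be the orthogonal projections onto the vectors of $\mathbf R^n$ that are constant on the blocks of $G$ and of $G^*$. Set
$$A=\Pi-\Pi_*,\qquad L=\Pi_*(\mathbf I-\Pi)\Pi_*,\qquad T=T(G).$$
Then $\mathrm{Crit}(G^*)-\mathrm{Crit}(G)=\mathrm{Tr}(YAY^\top)$. The separation gives
$$\|X(\mathbf I-\Pi)\|_F^2=\sum_l\frac1{2|G_l|}\sum_{i,j\in G_l}\|\mu_{z_i}-\mu_{z_j}\|^2\ge2\Delta^2T.\tag{8}$$

**The event.** Let $e_k=\mathbf 1_{G_k^*}/\sqrt{n_k}$ and $\tau=2r\sqrt{2p}+4r^2$. Define
$$\mathcal E=\big\{|(We_k)^\top We_j-p\mathbf 1(k=j)|\le\tau\ \text{ for all }k,j\big\}.$$
Lemma 1(ii) with $x=2r^2$ gives the bound on $\mathbf P(\mathcal E^{\sf c})$.

Let $N_{kl}=|G_k^*\cap G_l|$ and $b_{kj}=\sum_lN_{kl}N_{jl}/|G_l|$. Then $\sum_jb_{kj}=n_k$ and $\sum_{k\ne j}b_{kj}=T$. In the basis $(e_k)$, the diagonal entries of $L$ are $\sum_{j\ne k}b_{kj}/n_k$, and the other entries are $-b_{kj}/\sqrt{n_kn_j}$. So $\mathrm{Tr}\,L\le T/m$, and the absolute values of the entries sum to at most $2T/m$. Therefore, on $\mathcal E$,
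$$\mathrm{Tr}(WLW^\top)-p\,\mathrm{Tr}\,L\ge-2\tau T/m .$$
For $0<t\le1/2$, define
$$Z=\frac t2\mathrm{Tr}(YAY^\top)+\frac{t^2}2\big(\mathrm{Tr}(WLW^\top)-p\,\mathrm{Tr}\,L\big).$$
On the event in the proposition, $Z\ge-t^2\tau T/m$.

**The Laplace transform.** Let $x+w$ be a row of $Y$, and put $v=(\mathbf I-\Pi)x$. Since $\Pi_*x=x$,
$$(x+w)^\top A(x+w)=-\|v\|^2-2v^\top w+w^\top Aw .$$
Let $\Sigma=\mathbf I-tA-t^2L$. As $L\preceq\Pi_*$, we have $\Sigma\succeq\mathbf I-t\Pi\succ0$. As $\Pi v=0$, it follows that $v^\top\Sigma^{-1}v\le\|v\|^2$. Gaussian integration over the $p$ independent rows then gives
$$\mathbf Ee^Z\le(\det\Sigma)^{-p/2}\exp\Big(-\frac{t(1-t)}2\|X(\mathbf I-\Pi)\|_F^2-\frac{pt^2}2\mathrm{Tr}\,L\Big).\tag{9}$$

The projections $\Pi$ and $\Pi_*$ have equal rank. By the two-subspace decomposition [11], $\mathbf R^n$ is the orthogonal sum of an invariant subspace on which $\Pi=\Pi_*$ and of invariant planes on which
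$$\Pi_*=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad\Pi=\begin{pmatrix}1-s&\sqrt{s(1-s)}\\\sqrt{s(1-s)}&s\end{pmatrix},\qquad s\in(0,1].$$
On the first subspace, $L=0$ and $\Sigma=\mathbf I$. On each plane, $L=\mathrm{diag}(s,0)$ and the determinant of $\Sigma$ is
$$(1+ts-t^2s)(1-ts)-t^2s(1-s)=1-2t^2s+t^3s^2\ge1-2t^2s+2t^4s^2\ge e^{-2t^2s}.$$
The first inequality uses $t\le1/2$. Thus $\det\Sigma\ge e^{-2t^2\mathrm{Tr}L}$.

**Conclusion.** By (8), (9) and Markov's inequality, the probability in question is at most
$$\exp\Big(-T\Big[t(1-t)\Delta^2-\frac{t^2p}{2m}-\frac{t^2\tau}m\Big]\Big)=\exp\Big(-T\big[t\Delta^2-t^2(V+\tau/m)\big]\Big).$$
Take $t=\Delta^2/(2(V+\tau/m))\le1/2$. The bracket becomes $\frac{r^2}4(1+\frac\tau{mV})^{-1}$. Finally, $V\ge r^2$ and $V\ge r\sqrt{2p/m}$, so $\tau/(mV)\le2/\sqrt m+4/m\le6/\sqrt m$. ∎

### A.4. Proof of Proposition 3

Let $T(G)\le y$. The *type* of a block is its most frequent true label, with ties broken by the smallest label. A point is *foreign* if its label differs from the type of its block.

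Suppose that $G_l$ has $f_l$ foreign points and $a_l$ other points. Its contribution $T_l=|G_l|-\sum_kN_{kl}^2/|G_l|$ to $T$ satisfies
$$T_l\ge f_l,\qquad T_l\ge\frac{2a_lf_l}{a_l+f_l}.\tag{10}$$
In particular, there are at most $y$ foreign points.

Let $c_k$ be the number of blocks of type $k$, and let $b_0=\#\{k:c_k=0\}$. If $c_k=0$, all points of cluster $k$ are foreign. Since $\sum_kc_k=K$, this gives
$$\sum_k(c_k-1)_+=b_0\le y/m.\tag{11}$$

**The loss.** Match each type that occurs with one block of that type. The errors are then foreign points, or non-foreign points of the $b_0$ remaining blocks. Their number is at most $y+Mb_0\le(1+\alpha)y$.

**Stable blocks.** Call a block *stable* if it is the only one of its type, $a_l\ge m/2$ and $f_l\le\delta m$. Call its type stable too. By (10), a stable block has $T_l\ge h_0f_l$.

The number $b$ of unstable blocks equals the number of unstable labels. At most $2b_0$ labels have $c_k\ne1$. Among the others, at most $2y/m$ have $a_l<m/2$, since each such cluster supplies $m/2$ foreign points. At most $y/(\delta m)$ have $f_l>\delta m$. Hence
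$$b\le\frac{4y}m+\frac y{\delta m}\le B:=\frac{2y}{\delta m}.$$
If $\delta m>4$ and $0<T(G)<2$, then all blocks are stable and some point is foreign. So $T(G)\ge h_0$.

**Counting.** The partition is determined by three successive choices.

1. Choose the unstable labels and a list of the types of the unstable blocks, subject to (11). This names all $K$ blocks. There are at most $\sum_{0\le b\le B}K^{2b}\le K^{3B}$ choices.

2. Choose the set of foreign points of each block. The sizes satisfy $h_0\sum_{\rm stable}f_l+\sum_{\rm unstable}f_l\le y$. Exponential weighting bounds the number of choices by
$$e^{\beta y}(1+e^{-h_0\beta})^{nK}(1+e^{-\beta})^{nB}\le\exp\big(\beta y+nKe^{-h_0\beta}+2y\big).$$

3. Assign each non-foreign point to a block of its own type. By (11), there are at most $\prod_{k:c_k\ge1}c_k^{M}\le e^{Mb_0}\le e^{\alpha y}$ choices.

The product of the three bounds is the stated bound. ∎

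### A.5. Proof of Theorem 2

The constants $C_1,C_2,\dots$ below depend on $\alpha$ but not on $C$. The hypothesis forces $\varepsilon<1/C$. Put $\delta=m^{-1/4}\vee r^{-2}\le2\varepsilon$. For $C$ large, we have $\delta\le1/4$ and $\delta m>4\vee\sqrt{\alpha m}$. Define
$$\beta_0=\Big(1-\frac6{\sqrt m}\Big)\frac{r^2}4,\qquad\beta_1=\beta_0-\gamma-1,\qquad\Lambda=nKe^{-h_0\beta_1}.$$
Since $\log K\le r^2/4$ and $\varepsilon r^2\ge\log r\ge\log2$, we have
$$\beta_1\ge(1-C_1\varepsilon)r^2/4,\qquad\Lambda\le nKe^{-(1-C_2\varepsilon)r^2/2}.$$
For $C$ large we also have $\log(n/(\delta m))\le\log K+\log\alpha+2\log r\le\beta_1$.

Let $\beta\le\beta_1$ satisfy $ne^{-\beta}\le\delta m$, and put $s=1+\beta_1-\beta\ge1$. Propositions 2 and 3 give, for $h\ge0$,
$$\mathbf P(\mathcal E,\ T(\hat G)\ge h)\le\sum_{G:T(G)\ge h}e^{-\beta_0T(G)}\le\int_h^\infty\beta_0e^{-\beta_0y}\,\#\{G:T(G)\le y\}\,dy\le\beta_0\exp\big(nKe^{-h_0\beta}-sh\big).$$

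If $\Lambda\ge1$, take $\beta=\beta_1$. Integrating the tail gives $\mathbf E[T(\hat G)\mathbf 1_{\mathcal E}]\le\Lambda+\beta_0\le(1+\beta_0)\Lambda$.

If $\Lambda<1$, take $\beta=\log(nK)/h_0<\beta_1$. This is allowed because $ne^{-\beta}\le\sqrt{n/K}\le\sqrt{\alpha m}$. Now $nKe^{-h_0\beta}=1$ and $e^{-sh_0}=e^{-h_0}\Lambda$. Since $T(\hat G)\notin(0,h_0)$ and $1\le h_0\le2$,
$$\mathbf E[T(\hat G)\mathbf 1_{\mathcal E}]\le(h_0+1)\beta_0e^{1-sh_0}\le3\beta_0\Lambda.$$

In both cases,
$$\mathbf E\,\ell(\hat z,z)\le(1+\alpha)(1+3\beta_0)\Lambda+4nK^2e^{-2r^2}\le C_3r^2\,nKe^{-(1-C_2\varepsilon)r^2/2}.$$
The factor $C_3r^2$ is at most $e^{C_4\varepsilon r^2}$, which concludes the proof. ∎

### A.6. Proof of Theorem 3

The ratio $r/\Delta$ increases with $\Delta$.

(i) We have $r^2\ge2(1+\epsilon)\log(nK)\ge4(1+\epsilon)\log K$. Theorem 2 applies with $\varepsilon\to0$. It gives $\mathbf E\,\ell(\hat z,z)\le(nK)^{-\epsilon+o(1)}$.

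(ii) We have $r^2\le2(1-\epsilon)\log(nK)$. As $\mathcal S_\Delta$ is nondecreasing in $\Delta$, we may assume that equality holds and that $\epsilon\le1/2$. Then $r^2\ge\log(nK)$, and the construction of A.2 applies.

The Bayes rule for exact recovery maximizes $f_z$ over $\mathcal Z$, so it fails whenever some point is misleading. By (6), $\mathcal S_\Delta\le e^{-N_0q}+o(1)$. By (7) and $K\le n$,
$$N_0q\ge n^{-o(1)}\min\big\{(nK)^\epsilon,\ n(nK)^{-(1-\epsilon)/2}\big\}\ge n^{\epsilon-o(1)}\to\infty .\qquad∎$$

### A.7. Proof of Theorem 4

By passing to subsequences and using the monotonicity of $\Omega_\Delta$ in $\Delta$, we may assume that $n(K-1)\Phi^{\sf c}(r)\to\lambda\in(0,\infty)$. Then $r^2\sim2\log(nK)$, and $r^2\ge(4+\epsilon')\log K$ for some $\epsilon'>0$. Also $\Phi^{\sf c}(r+o(1/r))\sim\Phi^{\sf c}(r)$.

**Converse.** Let all labels be active. Let $\mathcal Z$ be the set of admissible labelings with $z_k=k$ for $k\le K$.

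Suppose first that the other labels are i.i.d. uniform. Chernoff's bound gives $\max_k|n_k-n/K|\le\omega_nn/K-1$ with probability at least $1-Kn^{-3+o(1)}$. This event is contained in $\mathcal Z$, so it also has probability $1-o(1)$ under the uniform law on $\mathcal Z$. On this event, $n-K$ points are $(K-1)$-mobile.

We may take $\omega=3\omega_n$, and Lemma 3 allows $\zeta=o(1/\log n)$. So $\nu r=o(1/r)$, and Lemma 2(i) gives $(n-K)q\ge\lambda-o(1)$. By (6), $\mathcal S_\Delta\le e^{-\lambda}+o(1)$.

**Achievability.** All estimates below are uniform over $\Omega_\Delta$. We have $nKe^{-r^2/2}=O(r)$ and $m\ge n^\epsilon/2$. So Theorem 2 bounds $\mathbf E\,\ell(\hat z,z)$ by a power of $\log n$. Hence $\ell(\hat z,z)\le h$ with probability $1-o(1)$, for an integer $h$ bounded by a power of $\log n$.

Let $z'$ differ from $z$ exactly on a set $I$ with $1\le|I|\le h$. Its cluster sizes satisfy $n'_k\ge m/2$. For $i\in I$, put
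$$d_i=d_{z_iz'_i},\qquad D_i=\|\mu_{z_i}-\mu_{z'_i}\|,\qquad V_i=D_i^2+2p/m\ge\mathbf E\|d_i\|^2 .$$
Define also
$$U_k=\sum_{i:z'_i=k}(Y_i-\bar Y_k)=\sum_{i\in I:z'_i=k}(Y_i-\bar Y_k)-\sum_{i\in I:z_i=k}(Y_i-\bar Y_k).$$
Expanding the criterion around the means $\bar Y_k$ gives
$$\mathrm{Crit}(z')-\mathrm{Crit}(z)=Q-2\sum_{i\in I}R_i^\top d_i,\qquad Q=\sum_{i\in I}\|d_i\|^2-\sum_k\frac{\|U_k\|^2}{n'_k}.$$
The noise contributes $p(n-K)$ to the expectation of both criteria, and $\mathbf ER_i^\top d_i=0$. So $\mathbf EQ$ equals the noiseless value of $Q$:
$$\mathbf EQ=\sum_{i\in I}D_i^2-\sum_k\frac{\|\mathbf EU_k\|^2}{n'_k}\ge\Big(1-\frac{2h}m\Big)\sum_{i\in I}D_i^2 .$$

The coordinates of $d_i$ have variance at most $2/m$. At most $2h$ of the $U_k$ are nonzero. Their coordinates have standard deviation at most $2h$, and $\mathbf E\|U_k\|^2\le2h^2m\max_{i\in I}V_i$.

Apply Lemma 1(iii) with $x=2h\log(nK)$, and take a union bound over the at most $(nK)^h$ labelings $z'$. With probability $1-o(1)$, for all of them,
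$$Q\ge\mathbf EQ-\frac{Cxh^3}{\sqrt m}\sum_{i\in I}\sqrt{V_i},\qquad\|d_i\|\le\sqrt{V_i}\Big(1+\frac{Cx}{\sqrt m}\Big).$$
Consider the event
$$\mathcal F=\{R_i^\top u_{z_il}\le r-m^{-1/4}\text{ for all }i\text{ and all }l\ne z_i\}.$$
We have $D_i^2/(2\sqrt{V_i})\ge r$, and $r,x,h$ are bounded by powers of $\log n$. On $\mathcal F$, the preceding bounds therefore give
$$\mathrm{Crit}(z')-\mathrm{Crit}(z)\ge\sum_{i\in I}2\sqrt{V_i}\Big(m^{-1/4}-\frac{Crxh^3}{\sqrt m}\Big)>0 .$$
Thus $\mathbf P(\ell(\hat z,z)=0)\ge\mathbf P(\mathcal F)-o(1)$.

Finally, $R_i=g_i-\xi'_{z_i}$, and the $g_i$ are independent given the directions $u_{kl}$. Hence
$$\mathbf P(\mathcal F)\ge\big(1-(K-1)\Phi^{\sf c}(r-2m^{-1/4})\big)^n-K^2\Phi^{\sf c}(m^{1/4})\to e^{-\lambda}.\qquad∎$$

### A.8. Proof of Theorem 5

As in A.7, we may assume that $n\Phi^{\sf c}(r_n)\to\lambda\in(0,\infty)$. The vectors $X_i=\eta_iY_i$ are i.i.d. $\mathcal N(\theta,\mathbf I_p)$. Let $\bar X$ be their mean, $R_i=X_i-\bar X$ and $u=\bar X/\|\bar X\|$. Define $g_i$ as in Section 2, for a single cluster of size $n$. Then the $g_i^\top u$ are i.i.d. $\mathcal N(0,1)$.

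Put $V_\theta=\|\theta\|^2+p/n$ and $r_\theta=\|\theta\|^2/\sqrt{V_\theta}\ge r_n$. Consider the margins
$$\Gamma_i=\sum_{j\ne i}X_i^\top X_j=(n-2)R_i^\top\bar X+(n-1)\|\bar X\|^2-\|R_i\|^2 .$$
Take $x=4\log n$. By Lemma 1 and Gaussian tail bounds, the following hold with probability $1-o(1)$, for all $i\ne j$:
$$\|\bar X\|^2=V_\theta+O\big(x\sqrt{V_\theta/n}\big),\qquad\|R_i\|^2=p-\frac pn+O\big(x\sqrt{nV_\theta}\big),$$
$$|R_i^\top u|\le x,\qquad|(g_i-R_i)^\top u|\le\frac x{\sqrt n},\qquad|X_i^\top X_j|\le\sqrt{V_\theta}\,(r_\theta+Cx\sqrt n).$$
On this event, for $n$ large,
$$\max_i\Big|\frac{\Gamma_i}{(n-1)\sqrt{V_\theta}}-r_\theta-g_i^\top u\Big|\le n^{-1/3}.\tag{12}$$

**Converse.** Take $\eta$ uniform, and $\theta$ uniform on the sphere of radius $\Delta$. The posterior probability of $\pm\eta$ is a strictly increasing function of $\|\sum_i\eta_iY_i\|^2$. Flipping $\eta_i$ changes this quantity by $-4\Gamma_i$. So the Bayes rule succeeds only if $\min_i\Gamma_i\ge0$. By (12), this has probability at most $\Phi(r_n+n^{-1/3})^n+o(1)\to e^{-\lambda}$.

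**Achievability.** We use Theorem 5 of [17]. It implies that, if $r_n\to\infty$ and $k=\lfloor3\log n\rfloor$, the expected fraction of errors of $\eta^k$, up to sign, is at most $\exp(-(1-o(1))r_n^2/2)$, uniformly over the class. Here $r_n^2\sim2\log n$. So, after a global sign change, $\eta^k$ has at most $n^{1/8}$ errors with probability $1-o(1)$.

The event $\min_ig_i^\top u\ge-r_n+2n^{-1/4}$ has probability $e^{-\lambda}+o(1)$. On the intersection of these events with that of (12), for every $i$,
$$\frac{\eta_i(\mathbf H\eta^k)_i}{\sqrt{V_\theta}}\ge(n-1)\big(r_\theta-r_n+n^{-1/4}\big)-2n^{1/8}\big(r_\theta+Cx\sqrt n\big).$$
For $n$ large, the right side is positive for all $r_\theta\ge r_n$. Hence $\eta^{k+1}=\eta$. ∎

## Appendix B. Technical lemmas

**Lemma 1.** *Let $x\ge1$. Each of the following holds with probability at least $1-4e^{-x}$.*

*(i) $|\chi_p^2-p|\le2\sqrt{px}+2x$.*

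*(ii) $|U^\top U'-\mathbf EU^\top U'|\le ss'(2\sqrt{px}+2x)$, if the pairs $(U_j,U'_j)_{j\le p}$ are i.i.d. centered Gaussian with standard deviations $s,s'$.*

*(iii) $|\|U\|^2-\mathbf E\|U\|^2|\le7xs(\mathbf E\|U\|^2)^{1/2}$, if $U\sim\mathcal N(a,s^2\mathbf I_p)$.*

*Proof.* Statement (i) holds with probability at least $1-2e^{-x}$ by [13, Lemma 1]. For (ii), rescale to $s=s'=1$, write $4U^\top U'=\|U+U'\|^2-\|U-U'\|^2$, and apply (i) twice. For (iii), statement (i) and a Gaussian tail bound control the deviation by $2s\|a\|\sqrt{2x}+s^2(2\sqrt{px}+2x)$. Both $\|a\|$ and $s\sqrt p$ are at most $(\mathbf E\|U\|^2)^{1/2}$. ∎

The next lemma is a version of the classical error calculation for orthogonal signals [8].

**Lemma 2.** *Let $Z_0,\dots,Z_J$ be i.i.d. $\mathcal N(0,1)$ and $\rho\in(0,1)$. Put $W_j=\sqrt\rho Z_0+\sqrt{1-\rho}Z_j$ and $q(J,s,\rho)=\mathbf P(\max_{1\le j\le J}W_j>s)$. If $g$ is standard Gaussian and $u_1,\dots,u_J$ are unit vectors with pairwise inner products at most $\rho$, then $\mathbf P(\max_jg^\top u_j>s)\ge q$. Moreover, as $s\to\infty$ and $\rho\to1/2$:*

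*(i) $q\ge(1-o(1))J\Phi^{\sf c}(s)$, if $\log J\le(\frac14-a)s^2$ for a fixed $a>0$;*

*(ii) $q\ge(J\wedge e^{s^2/4})e^{-(1+o(1))s^2/2}$, for arbitrary $J$.*

*Proof.* The first claim is Slepian's inequality. Let $\phi=\mathbf P(W_1>s\mid Z_0)$. Then
$$q=\mathbf E[1-(1-\phi)^J]\ge\mathbf E[J\phi(1-J\phi)_+]=J\Phi^{\sf c}(s)\,\mathbf E[(1-J\phi)_+\mid W_1>s].$$
Given $W_1>s$, we have $Z_0=\sqrt\rho\,s+O_{\mathbf P}(1)$. Therefore
$$\phi=\Phi^{\sf c}\big(\sqrt{1-\rho}\,s+O_{\mathbf P}(1)\big)=e^{-(1+o_{\mathbf P}(1))s^2/4}.$$
Under the condition of (i), $J\phi\to0$ in conditional probability, which proves (i). For (ii), apply (i) to $J\wedge\lfloor e^{(1/4-a)s^2}\rfloor$ variables and let $a\downarrow0$. ∎

**Lemma 3.** *The space $\mathbf R^p$ contains $K_0\ge2$ points with mutual distances in $[1,1+\zeta]$, where $\zeta=0$ if $p\ge K_0-1$, and $\zeta\le C\sqrt{\log K_0/p}$ if $\log K_0\le cp$.*

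*Proof.* In the first case, take a regular simplex. In the second, take i.i.d. standard Gaussian points and apply Lemma 1(i) to each difference, with $x=4\log K_0$. All these bounds hold together with positive probability, and rescaling gives the claim. ∎
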